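\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}

\DeclareMathAlphabet\mathbfit{OML}{cmm}{b}{it}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\N}{\mathbf N}
\newcommand{\Ll}{\boldsymbol\Lambda}
\newcommand{\Lbar}{\bar{\boldsymbol\Lambda}}
\newcommand{\Lu}{\boldsymbol\Lambda^{\!*}}
\newcommand{\Sl}{\mathbf S}
\newcommand{\Su}{\mathbf S^*}
\newcommand{\m}{\mathfrak m}
\newcommand{\talg}{\mathbf t}
\newcommand{\halg}{\mathbf h}
\newcommand{\tsp}{\mathbfit t}
\newcommand{\hsp}{\mathbfit h}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Koszul duality for equivariant cohomology]
  {A short proof of Koszul duality\\for equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

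\begin{abstract}
  Let $G$ be a topological group with exterior homology over a principal
  ideal domain. By a theorem of Franz, singular cochains translate the
  passage between $G$-spaces and spaces over~$BG$ into Koszul duality.
  We give a short and elementary proof. Both halves of the theorem come from
  the cup product with one universal cochain on~$EG$. This cochain is found
  by an unobstructed induction, together with the twisting cochain that
  defines the singular Cartan model. No formality theorem, $A_\infty$~map or
  perturbation lemma is needed.

  We also show that the twisting cochain of Gugenheim and May can be used
  for all such groups, which answers a question of Franz.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a topological group and $R$ a principal ideal domain. Assume that
the Pontryagin algebra $\Ll=H(G;R)$ is exterior on generators
$x_1,\dots,x_r$ of odd degrees, so that $\Su=H^*(BG;R)$ is a polynomial
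algebra $R[\xi_1,\dots,\xi_r]$. Two pairs of functors arise in this situation.
In topology, a left $G$-space~$X$ and a space~$Y$ over~$BG$ give rise to
\[
  \tsp X=EG\times_G X\qquad\text{and}\qquad \hsp Y=Y\times_{BG}EG,
\]
a space over~$BG$ and a $G$-space, respectively. In algebra, the Koszul
functors $\talg$ and~$\halg$ exchange modules up to homotopy, or weak modules,
over $\Ll$ and~$\Su$.

For compact connected Lie groups and real coefficients the two pairs were
related by Goresky, Kottwitz and MacPherson~\cite{GKM}, see also
Alekseev--Meinrenken~\cite{AM}. Franz treated singular cochains, first for
tori~\cite{Franz:tori} and then in general~\cite{Franz}. The general result
consists of the following two statements, in which $\Sl$ and~$\Lu$ are the
coalgebras dual to $\Su$ and~$\Ll$. (The terminology is recalled in
Section~\ref{koszul}.)

\begin{proposition}[{\cite[Prop.~1.1]{Franz}}]\label{existence}
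  There exist twisting cochains $v\colon\Sl\to C(G)$ and
  $u\colon\Lu\to C^*(BG)$ which induce the usual actions of\/ $\Ll$ and\/~$\Su$
  on the homology of modules over $C(G)$ and $C^*(BG)$, respectively.
\end{proposition}

By means of $v$ and~$u$, the normalised cochains~$C^*(X)$ become a weak
$\Ll$-module and $C^*(Y)$ a weak $\Su$-module. As in~\cite{Franz}, the next
statement refers to the pair $(u,v)$ constructed in the proof.

\begin{theorem}[{\cite[Thm.~1.2]{Franz}}]\label{main}
  For $G$-spaces~$X$, the weak $\Su$-modules $C^*(\tsp X)$ and $\talg C^*(X)$
  are naturally quasi-isomorphic. For spaces~$Y$ over~$BG$, the weak
  $\Ll$-modules $C^*(\hsp Y)$ and $\halg C^*(Y)$ are naturally
  quasi-isomorphic.
\end{theorem}

In particular, the singular Cartan model $\talg C^*(X)=\Su\otimes C^*(X)$
computes $H_G^*(X)$ as an $\Su$-module.

The proof in~\cite{Franz} begins with the formality of~$C(G)$, which is
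established with tensor products of $A_\infty$~maps. Inverting the formality
map gives~$v$. A coalgebra map $\Sl\to C(BG)$ is then built from the
contracting homotopy of~$EG$, Moore's theorem shows that it and its relatives
are quasi-isomorphisms, and a second inversion up to homotopy gives~$u$.
Huebschmann's later treatment~\cite{Huebschmann} rests on homological
perturbation theory and the twisted Eilenberg--Zilber theorem.

We proceed in the opposite order, and none of these steps will occur. The
twisting cochain~$u$ can be written down at once. We then determine $v$,
together with an element $\Phi\in\Su\otimes\Ll\otimes C^*(EG)$, from the
equation
\begin{equation}\label{master}
  d\Phi+v\cdot\Phi-w\,\Phi=\Phi\,u,\qquad\text{where}\quad
  w=\sum_i\xi_i\otimes x_i.
\end{equation}
It can be solved term by term because $\Ll\otimes C^*(EG)$, twisted by~$u$, is
quasi-isomorphic to~$C(G)$ as a $C(G)$-module. Equation~\eqref{master} says that
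multiplication by~$\Phi$ is a morphism of weak modules, and it does so for both
halves of the theorem. To see that we get quasi-isomorphisms, it suffices to look
at a single fibre. Apart from basic homological algebra we quote only three
classical facts: Borel's transgression theorem, which already underlies the
statement of the theorem, the formulas of Steenrod and Hirsch for the
cup$_1$~product, and the compatibility of the shuffle map with diagonals.

Several ideas are borrowed. The cup$_1$~construction of~$u$ is due to
Gugenheim and May~\cite[Example~2.2]{GM}, who also proved that $\halg C^*(Y)$
computes $H^*(\hsp Y)$ as an $R$-module. For tori, Franz~\cite{Franz:tori}
combined their twisting cochain with explicit comparison maps that are tested on
the fibre. For differential forms, Alekseev and Meinrenken~\cite{AM} obtained
both comparison maps from one universal solution of a Maurer--Cartan equation.
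Our induction is of the kind familiar from the lifting of twisting cochains,
cf.~\cite{Kadeishvili}. What appears to be new is the use of~\eqref{master} to
produce $v$ from~$u$. Two further results of~\cite{Franz}, the formality of
abstract Hopf algebras with exterior homology and the existence of a
multiplicative quasi-isomorphism $C^*(BG)\to H^*(BG)$, are neither used nor
reproved here.

\medbreak

Sections \ref{prelim} and~\ref{koszul} contain conventions and definitions. We
construct $u$ in Section~\ref{section-u} and $v$ in Section~\ref{section-v}, and
we prove Theorem~\ref{main} in Section~\ref{section-proof}.
Section~\ref{section-GM}, which is not needed for the proof, answers a question
from~\cite{Franz} about the Gugenheim--May twisting cochain.

\section{Preliminaries}\label{prelim}

We use the conventions of~\cite{Franz}. Algebras and modules are differential
graded over~$R$, with differentials of degree~$-1$, so cochains live in
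non-positive degrees. The Koszul sign rule governs all products and actions on
tensor products. A filtered chain map is a quasi-isomorphism if the associated
graded map is one and the filtrations are finite in each degree. This is what
we mean when we argue by filtering.

Spaces are simplicial sets and $G$ is a simplicial group; topological objects are
replaced by their singular complexes. For $EG$ we may take any contractible space
with a free right $G$-action, and $p\colon EG\to BG$ is the quotient map. This
covers the simplicial universal bundle as well as the singular complex of a
topological one. We fix a vertex $e_0\in EG$ and identify $G$ with the
fibre~$e_0G$. Left and right actions are converted into each other by
$xg=g^{-1}x$. For a $G$-space~$X$, the shuffle map makes $C(X)$ a right
$C(G)$-module, and $C^*(X)$ is a left $C(G)$-module by
\[
  (a\cdot\beta)(c)=(-1)^{|a|}\beta(c\cdot a).
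\]
For a space $Y$ over~$BG$, the algebra $C^*(BG)$ acts on~$C^*(Y)$ by pull-back
and cup product. Cup products are written as juxtaposition.

The monomials $x_\pi$, $\pi\subset\{1,\dots,r\}$, form a basis of~$\Ll$, with dual
basis $x_\pi^*$ of $\Lu=H^*(G)$. We write $1$ for~$x_\emptyset^*$. The monomials
$\xi^\alpha$, $\alpha\in\N^r$, form a basis of~$\Su$, with dual basis~$y_\alpha$
of~$\Sl$. The element dual to~$\xi_i$ is~$y_i$. The augmentation ideals of $\Ll$
and~$\Su$ are $\Lbar$ and~$\m$.

Here are the three classical facts.

\subsection*{Transgression}
By Borel's theorem (\cite{Borel}, \cite[Thm.~7.30]{McCleary}), the polynomial
generators~$\xi_i$ can be chosen such that $|\xi_i|=-|x_i|-1$ and such that
$\xi_i$ takes the value~$\delta_{ij}$ on the homology suspension
of~$x_j$.\footnote{The spectral sequence $\Tor^{\Ll}(R,R)\Rightarrow H(BG)$ is
free over~$R$ and concentrated in even degrees. So it collapses, and the
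suspensions of the~$x_j$ are part of a basis of~$H(BG)$.}
This is also the choice made in~\cite[Sec.~2]{Franz}. We fix cocycles
$\gamma_i\in C^*(BG)$ representing the~$\xi_i$. The condition on suspensions then
reads
\begin{equation}\label{transgression}
  \langle\beta|_G,x_j\rangle=\delta_{ij}
  \qquad\text{whenever $\beta\in C^*(EG)$ and $d\beta=p^*\gamma_i$.}
\end{equation}

\subsection*{The cup$_1$ product}
Let $\gamma\in C^*(Y)$ be a cocycle of even degree. With signs depending only on
degrees, the operator $\delta\beta=\pm\beta\cup_1\gamma$ has degree $|\gamma|+1$
and satisfies
\begin{equation}\label{cupone}
  d\delta\beta+\delta d\beta=\gamma\beta-\beta\gamma,\qquad
  \delta(\beta\beta')=(\delta\beta)\beta'+(-1)^{|\beta|}\beta\,\delta\beta'.
\end{equation}
These are the formulas of Steenrod~\cite{Steenrod} and
Hirsch~\cite{Hirsch}.\footnote{Multiplying $k$-cochains by $(-1)^{k(k+1)/2}$
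identifies $C^*(Y)$ with the cochain algebra defined without Koszul signs. There,
for a $k$-cochain~$\beta$ and an $m$-cocycle~$\gamma$, one has
$(\delta\beta)(0,\dots,n)=\sum_{i=0}^{k-1}(-1)^i\,
\beta(0,\dots,i,i+m,\dots,n)\,\gamma(i,\dots,i+m)$.}
They remain valid in $\Ll\otimes C^*(Y)$.

\subsection*{The shuffle map}
The shuffle map is a morphism of coalgebras \cite[(17.6)]{EM}. Hence
$\Delta(c\cdot a)=\Delta c\cdot\Delta a$ for $c\in C(P)$ and $a\in C(G)$, where $P$
is any $G$-space. If $p\colon P\to Y$ is $G$-invariant, then $p_*(c\cdot a)$ is
$p_*c$ times the augmentation of~$a$. Dualising, we get
\begin{equation}\label{basic}
  a\cdot(\beta\,p^*\gamma)=(a\cdot\beta)\,p^*\gamma
  \qquad\text{for $\beta\in C^*(P)$ and $\gamma\in C^*(Y)$.}
\end{equation}

\section{Koszul duality}\label{koszul}

We recall the definitions from~\cite[Sec.~3]{Franz}, writing twisting cochains as
elements rather than maps. Let $A$ be an algebra. Twisting cochains
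$v\colon\Sl\to A$ and $u\colon\Lu\to A$ are elements
\[
  v=\sum_{\alpha\ne0}\xi^\alpha\,v(y_\alpha)\in A[[\xi_1,\dots,\xi_r]],\qquad
  u=\sum_{\pi\ne\emptyset}(-1)^{|x_\pi|}x_\pi\otimes u(x_\pi^*)\in\Ll\otimes A
\]
of degree~$-1$ such that $dv+v^2=0$ and $du+u^2=0$. (For $A=C(G)$ and $A=C^*(BG)$,
respectively, their values lie in the augmentation ideal for degree reasons.)

A \emph{weak $\Ll$-module} is a bounded above $A$-module~$N$, for some~$A$, together
with such a~$v$. A \emph{weak $\Su$-module} is a bounded above $A$-module~$M$
together with such a~$u$. In homology, $x_i$ acts as~$v(y_i)$ and $\xi_i$
as~$u(x_i^*)$. The element $w=\sum_i\xi_i\otimes x_i$ has square zero. Ordinary
$\Ll$-modules are weak modules via $v=w$, and ordinary $\Su$-modules via $u=-w$.
The Koszul duals are the $\Su$-module and the $\Ll$-module
\[
  \talg N=(\Su\otimes N,\;d+v),\qquad \halg M=(\Lu\otimes M,\;d+u).
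\]
Here $\Ll$ acts on~$\Lu$ by $(x\cdot\eta)(x')=(-1)^{|x|(|\eta|+1)}\eta(xx')$. Note that
\begin{equation}\label{composites}
  \talg\halg M=(\Su\otimes\Lu\otimes M,\;d+u+w),\quad
  \halg\talg N=(\Su\otimes\Lu\otimes N,\;d+v-w),
\end{equation}
where we have swapped the first two factors of~$\halg\talg N$.

A \emph{morphism} $N\to N'$ of weak $\Ll$-modules is an $\Su$-linear chain map
$\talg N\to\talg N'$. Its \emph{base component} is its reduction $N\to N'$
modulo~$\m$. A morphism $M\to M'$ of weak $\Su$-modules is a $\Ll$-linear chain map
$\halg M\to\halg M'$, and its base component is its restriction
$1\otimes M\to1\otimes M'$. A morphism is a \emph{quasi-isomorphism} if its base
component is one. Two functors are \emph{naturally quasi-isomorphic} if a zig-zag of
natural quasi-isomorphisms connects them.

We only need the following standard part of algebraic Koszul duality.

\begin{lemma}\label{standard}
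  \textup{(a)} A quasi-isomorphism of weak $\Ll$-modules is a quasi-isomorphism of
  complexes $\talg N\to\talg N'$.

  \textup{(b)} For any twisting cochain $u\colon\Lu\to C^*(BG)$ and any space~$Y$
  over~$BG$, the map $\iota\colon C^*(Y)\to\talg\halg C^*(Y)$,
  $\beta\mapsto1\otimes1\otimes\beta$, is a quasi-isomorphism of complexes.
\end{lemma}

\begin{proof}
  For (a), filter by the powers of~$\m$. For (b), filter by the degree
  in~$C^*(Y)$. Only the differential~$w$ remains, and the inclusion of~$R$ into the
  Koszul complex $(\Su\otimes\Lu,w)$ is a homotopy equivalence.
\end{proof}

\section{The twisting cochain $u\colon\Lu\to C^*(BG)$}\label{section-u}

\begin{lemma}[Gugenheim--May]\label{GM}
  There is a twisting cochain $u\colon\Lu\to C^*(BG)$ with $u(x_i^*)=\gamma_i$ for
  all~$i$.
\end{lemma}

\begin{proof}
  Let $\delta_k$ be the operator from~\eqref{cupone} for the cocycle~$\gamma_k$. In
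  $\Ll\otimes C^*(BG)$ put
  \begin{equation}\label{recursion}
    u_0=0,\qquad u_k=u_{k-1}-x_kz_k,\quad\text{where}\quad
    z_k=\gamma_k+\delta_ku_{k-1}.
  \end{equation}
  If $u'=u_{k-1}$ satisfies $du'=-u'u'$, then \eqref{cupone} gives
  \[
    dz_k=\gamma_ku'-u'\gamma_k+\delta_k(u'u')=z_ku'-u'z_k.
  \]
  Since $x_k^2=0$, it follows that $du_k+u_k^2=x_k(dz_k+u'z_k-z_ku')=0$. Modulo
  $\Lbar^2$ we have $u_r\equiv-\sum_ix_i\otimes\gamma_i$, so $u=u_r$ will do.
\end{proof}

Given such a~$u$, we also write $u$ for its pull-back to~$EG$ and consider the complex
\[
  K=\Ll\otimes C^*(EG),\qquad Dm=dm-(-1)^{|m|}m\,u.
\]
We have $D^2m=-m(du+u^2)=0$. By~\eqref{basic}, $K$ is a left module over
$\Ll\otimes C(G)$. Evaluation at~$e_0$ is a $\Ll$-linear chain map
\[
  \rho\colon K\to\Ll,\qquad x\otimes\beta\mapsto\beta(e_0)\,x.
\]
It is a quasi-isomorphism because $EG$ is contractible, as one sees by filtering by the
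powers of~$\Lbar$. So there is a cycle $\phi=\sum_\pi x_\pi\otimes\beta_\pi\in K$ of
degree~$0$ with $\rho(\phi)=1$, and its class is a basis of~$H(K)$ over~$\Ll$. As $u$
vanishes on the fibre~$G$, the restrictions $\beta_\pi|_G$ are cocycles.

\begin{lemma}\label{generator}
  One can choose $u$ as in Lemma~\ref{GM} and $\phi$ as above such that:
  \begin{enumerate}
  \item[(a)] The map $C(G)\to K$, $a\mapsto a\cdot\phi$, is a quasi-isomorphism. It sends
    each class $x\in H(G)=\Ll$ to the class of~$x\phi$.
  \item[(b)] The cocycle $\beta_\pi|_G$ represents $x_\pi^*\in H^*(G)$ for all~$\pi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Start with any $u$ and~$\phi$. For a cycle $a\in C(G)$ with class $x\in\Ll$, the class
  of $a\cdot\phi$ is $\theta(x)[\phi]$, where
  \begin{equation}\label{theta}
    \theta(x)=\rho(a\cdot\phi)=\sum_\pi\langle\beta_\pi|_G,x\rangle\,x_\pi.
  \end{equation}
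  (Only terms with $|x_\pi|=|a|$ contribute, and for them the two signs $(-1)^{|a|}$
  cancel.) Thus both claims hold if $\theta\colon\Ll\to\Ll$ is the identity.

  The actions of $H(G)$ and~$\Ll$ on $H(K)$ commute in the graded sense, and $\Ll$ is
  graded commutative. Hence $\theta$ is a morphism of algebras. The equation
  $d\phi=\phi u$ gives $\beta_\emptyset=1$ and then, on comparing coefficients
  of~$x_i$, $d\beta_{\{i\}}=p^*\gamma_i$. By \eqref{transgression} and~\eqref{theta}
  we therefore have $\theta(x_j)\equiv x_j$ modulo~$\Lbar^2$. So $\theta$ induces the
  identity on each quotient $\Lbar^k/\Lbar^{k+1}$ and is an automorphism.

  Now apply $\theta^{-1}\otimes1$ to both $u$ and~$\phi$. This preserves the equations
  $du+u^2=0$, $d\phi=\phi u$ and $\rho(\phi)=1$, it does not change $u$
  modulo~$\Lbar^2$, and by~\eqref{theta} it replaces $\theta$ by the identity.
\end{proof}

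From now on $u$ and $\phi$ are as in Lemma~\ref{generator}.

\section{The twisting cochain $v\colon\Sl\to C(G)$}\label{section-v}

\begin{lemma}\label{solution}
  There are a twisting cochain $v\colon\Sl\to C(G)$ and an element
  $\Phi\in\Su\otimes K$ of degree~$0$ such that $\Phi\equiv\phi$ modulo~$\m$ and
  \eqref{master} holds. Moreover, $v(y_i)$ represents~$x_i$ for all~$i$.
\end{lemma}

\begin{proof}
  For any series $v$ of degree~$-1$ without constant term and any $\Phi$ of degree~$0$
  with constant term~$\phi$, put
  \[
    \Omega=dv+v^2,\qquad\Theta=(D+v-w)\,\Phi.
  \]
  We have to arrange that $\Omega=0$ and $\Theta=0$. Since $w^2=0$ and $w$ anticommutes
  with $D$ and~$v$, one always has
  \begin{equation}\label{bianchi}
    d\Omega=\Omega v-v\Omega,\qquad(D+v-w)\,\Theta=\Omega\cdot\Phi.
  \end{equation}

  Suppose that $\Omega$ and $\Theta$ vanish modulo~$\m^n$. For $n=1$ this is achieved by
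  $v=0$ and $\Phi=\phi$. For each monomial $\xi^\alpha\in\m^n\setminus\m^{n+1}$, the
  coefficients $\Omega_\alpha$ and~$\Theta_\alpha$ of~$\xi^\alpha$ then satisfy
  \[
    d\Omega_\alpha=0,\qquad D\Theta_\alpha=\Omega_\alpha\cdot\phi
  \]
  by~\eqref{bianchi}. They thus form a cycle in the mapping cone of $C(G)\to K$, which is
  acyclic by Lemma~\ref{generator}\,(a). Hence there are $c_\alpha\in C(G)$ and
  $\phi_\alpha\in K$ with
  \[
    dc_\alpha=-\Omega_\alpha,\qquad D\phi_\alpha+c_\alpha\cdot\phi=-\Theta_\alpha.
  \]
  Add the terms $\xi^\alpha c_\alpha$ to~$v$ and the terms $\xi^\alpha\phi_\alpha$
  to~$\Phi$. Then $\Omega$ and $\Theta$ vanish modulo~$\m^{n+1}$. In the limit we obtain
  a solution, and $\Phi$ is a finite sum because $K$ is bounded above.

  In the first step we have $\Omega=0$ and $\Theta=-w\phi$. So $c_i=v(y_i)$ is a cycle
  such that $c_i\cdot\phi$ is homologous to~$x_i\phi$. By Lemma~\ref{generator}\,(a) it
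  represents~$x_i$.
\end{proof}

Since $u(x_i^*)$ represents~$\xi_i$ and $v(y_i)$ represents~$x_i$, this proves
Proposition~\ref{existence}.

\section{Proof of Theorem~\ref{main}}\label{section-proof}

Let $Y$ be a space over~$BG$, and let $p\colon\hsp Y\to Y$ and $q\colon\hsp Y\to EG$ be the
projections. Using the action of~$\Ll$ on~$\Lu$ and the products in $\Su$
and~$C^*(\hsp Y)$, we define
\[
  F\colon\Su\otimes\Lu\otimes C^*(Y)\to\Su\otimes\Lu\otimes C^*(\hsp Y),\qquad
  F(z)=q^*\Phi\cdot p^*z.
\]
This map is natural in~$Y$ and linear over $\Su\otimes\Ll$. As $q$ is equivariant and
$p$ invariant, \eqref{basic} and~\eqref{master} give
\begin{equation}\label{intertwine}
  \begin{split}
    (d+v-w)\,F(z)&=q^*(d\Phi+v\cdot\Phi-w\,\Phi)\cdot p^*z+F(dz)\\
    &=q^*(\Phi\,u)\cdot p^*z+F(dz)=F\bigl((d+u)\,z\bigr).
  \end{split}
\end{equation}
We shall read this identity in two ways.

Because $F$ commutes with~$w$, we may rewrite it as $(d+v)F=F(d+u+w)$. Let
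$\epsilon\colon\Lu\to R$ be evaluation at $1\in\Ll$. By~\eqref{composites},
\[
  \Psi_Y=(1\otimes\epsilon\otimes1)\,F\colon\talg\halg C^*(Y)\to\talg C^*(\hsp Y)
\]
is an $\Su$-linear chain map. In other words, it is a natural morphism of weak
$\Ll$-modules $\halg C^*(Y)\to C^*(\hsp Y)$. Its base component is
\[
  \psi_Y\colon\halg C^*(Y)\to C^*(\hsp Y),\qquad
  z\mapsto(\epsilon\otimes1)(q^*\phi\cdot p^*z).
\]
The second half of the theorem therefore follows from the next lemma, which is a version
of the Leray--Hirsch argument.

\begin{lemma}\label{fibre}
  The map $\psi_Y$ is a quasi-isomorphism for every space~$Y$ over~$BG$.
\end{lemma}

\begin{proof}
  Call $Y$ \emph{good} if the claim holds. For the vertex $Y=p(e_0)$ the map is
  $\Lu\to C^*(G)$, $x_\pi^*\mapsto\pm\beta_\pi|_G$. So this vertex is good by
  Lemma~\ref{generator}\,(b).

  For a simplex $\Delta^n\to BG$, restriction to any of its vertices is a
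  quasi-isomorphism on both sides of~$\psi$. For the source, filter by the degree
  in~$\Lu$; for the target, use $\hsp\Delta^n\cong\Delta^n\times G$. Hence a simplex is
  good if and only if any given one of its vertices is. As $BG$ is connected, all
  simplices are good. So are their disjoint unions, since both sides turn these into
  products.

  An $n$-dimensional space~$Y$ is obtained from its $(n-1)$-skeleton by attaching
  $\coprod\Delta^n$ along $\coprod\partial\Delta^n$. Both sides turn this push-out into a
  short exact Mayer--Vietoris sequence of complexes. By induction and the five lemma, all
  finite-dimensional spaces are good. Finally, in degrees $\ge-n$ both complexes depend
  only on the $n$-skeleton of~$Y$, so all spaces are good.
\end{proof}

For the second reading, restrict $F$ to $1\otimes\Lu\otimes C^*(Y)$. By
\eqref{intertwine} and~\eqref{composites} we get a $\Ll$-linear chain map
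$\halg C^*(Y)\to\halg\talg C^*(\hsp Y)$, that is, a natural morphism of weak $\Su$-modules
\begin{equation}\label{second}
  C^*(Y)\to\talg C^*(\hsp Y).
\end{equation}
Its base component is $\Psi_Y\circ\iota$, which is a quasi-isomorphism by Lemmas
\ref{fibre} and~\ref{standard}.

Now let $X$ be a $G$-space and take $Y=\tsp X$. Then $\hsp Y=EG\times X$ with the action
$g(e,x)=(eg^{-1},gx)$. The projection onto~$X$ is equivariant and induces a
quasi-isomorphism of $C(G)$-modules $C^*(X)\to C^*(EG\times X)$. By
Lemma~\ref{standard}\,(a) and~\eqref{second} we obtain natural quasi-isomorphisms of weak
$\Su$-modules
\[
  C^*(\tsp X)\longrightarrow\talg C^*(EG\times X)\longleftarrow\talg C^*(X).
\]
This is the first half of Theorem~\ref{main}, whose proof is now complete.\qed

\section{Relation to the Gugenheim--May twisting cochain}\label{section-GM}

The values of the twisting cochain~\eqref{recursion} are, up to sign, iterated
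cup$_1$~products of the~$\gamma_i$. In Lemma~\ref{generator} we modified it by an
automorphism of~$\Ll$. This has the advantage that the generators~$x_i$ may be arbitrary,
whereas in~\cite{Franz} they are taken to be primitive. Franz observes that for tori one
can use the Gugenheim--May cochain itself, and he asks whether this is so in general for
carefully chosen~$\gamma_i$ \cite[Remark~7.1]{Franz}. In fact any choice works.

\begin{proposition}
  Let the $x_i$ be primitive. For any representatives~$\gamma_i$ of the~$\xi_i$ there is
  a~$v$ such that Proposition~\ref{existence} and Theorem~\ref{main} hold with the twisting
  cochain $u=u_r$ from~\eqref{recursion}.
\end{proposition}

\begin{proof}
  It suffices to find a cycle~$\phi$ for which $\theta$ is already the identity. We work
  in $\Ll\otimes C^*(EG)$ and omit~$p^*$. Choose $\eta_k\in C^*(EG)$ with
  $d\eta_k=\gamma_k$, and put
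  \[
    \phi^{(0)}=1,\qquad
    \phi^{(k)}=\phi'+x_k(\eta_k\phi'-\delta_k\phi'),\quad\text{where}\quad
    \phi'=\phi^{(k-1)}.
  \]
  If $d\phi'=\phi'u'$ with $u'=u_{k-1}$, then
  $d\delta_k\phi'=\gamma_k\phi'-(\delta_k\phi')u'-\phi'z_k$ by~\eqref{cupone}, whence
  \[
    d\phi^{(k)}=\phi'u'+x_k(\eta_k\phi'-\delta_k\phi')\,u'-x_k\phi'z_k=\phi^{(k)}u_k.
  \]
  So $\phi=\phi^{(r)}$ is a cycle in~$K$ with $\rho(\phi)=1$. On the fibre~$G$ the
  $\gamma_k$ vanish, and hence so do the~$\delta_k$. Therefore $\phi$ restricts to
  $(1+x_r\eta_r)\cdots(1+x_1\eta_1)$ there. Cup products of classes of non-zero degree
  vanish on primitive elements, so \eqref{theta} and~\eqref{transgression} give
  $\theta(x_j)=x_j$ for all~$j$.
\end{proof}

\end{document}
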